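\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}

\title{A short proof that well-filtered dcpo's are not $\Gamma$-faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A category of dcpo's is \emph{$\Gamma$-faithful} when its objects can be told apart by their lattices of Scott closed sets. Ho, Goubault-Larrecq, Jung and Xi proved that the category of all dcpo's lacks this property. In 2024, Miao, Hou, Jia and Li proved the same for the category $\mathbf{WF}$ of well-filtered dcpo's, through a long analysis of an uncountable example. We give a short, self-contained proof of their theorem with a different example. Its points are pairs of finite words of natural numbers, and its order is defined by two clauses. It is well-filtered and not sober, and its sobrification carries the Scott topology. Both the example and its sobrification are countable, so $\Gamma$-faithfulness fails already for countable well-filtered dcpo's.

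\emph{Keywords}: Ho-Zhao problem, $\Gamma$-faithfulness, well-filtered dcpo's, sobrification.
\end{abstract}

\section{Introduction}

The order of a poset $P$ can be read off from its Scott space. Less information is left when we forget the points and keep only the lattice $\Gamma P$ of Scott closed sets. For instance, Zhao and Fan~\cite{ZF} showed that this lattice does not distinguish a poset from its dcpo-completion. For directed complete posets (dcpo's), Ho and Zhao~\cite{HZ} raised the following question:
\begin{center}
\emph{Must two dcpo's $P$ and $Q$ with $\Gamma P\cong\Gamma Q$ be isomorphic?}
\end{center}
A full subcategory of the category of dcpo's within which the answer is positive is called \emph{$\Gamma$-faithful}. Ho, Goubault-Larrecq, Jung and Xi~\cite{HGJX} showed that the answer is negative in general. By iterating Johnstone's dcpo~\cite{Joh}, they built a non-sober dcpo $\mathcal H$ with $\Gamma\mathcal H\cong\Gamma\hat{\mathcal H}$, where $\hat{\mathcal H}$ is the dcpo of irreducible closed subsets of $\mathcal H$. They also proved that the \emph{dominated} dcpo's form a $\Gamma$-faithful category, which contains the sober dcpo's and the coherent well-filtered ones. Recently Chen and He~\cite{CH} gave further counterexamples to the question above, one of which has a sober countable frame as a member. Their main results do not address well-filteredness of the non-sober member.

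Miao, Hou, Jia and Li~\cite{MHJL} proved that well-filteredness alone is not enough: the category $\mathbf{WF}$ of well-filtered dcpo's is not $\Gamma$-faithful. Their example $\mathcal Z$ repeats the construction of $\mathcal H$ over the countable ordinals, with the dcpo of~\cite{ZXC} in place of Johnstone's. The strict order of $\mathcal Z$ is a union of five relations, and the proof runs through these relations for each of a series of auxiliary closed sets. To our knowledge, this has been the only proof of the theorem.

In this paper we prove the theorem with a countable dcpo $\X$. As in~\cite{MHJL}, we obtain it in the strong form that $\X$ is well-filtered and not sober, $\hat\X$ is sober, and $\Gamma\X\cong\Gamma\hat\X$. The dcpo $\X$ consists of copies of a tree of words, called columns. The proof is short because of two choices in the way the columns are linked. First, the columns are indexed by the tree itself, and the column with index $y$ lies over just one part of the other columns, namely the part below $y$. One lemma then provides all the auxiliary closed sets that we need. Second, every link between different columns spans at least two generations of the tree. This keeps compact sets small without any use of $\omega_1$, and well-filteredness can be checked from its definition.

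Several ingredients are borrowed. The tree of words, the plan of linking copies of it, and the splitting of an irreducible set at a maximal point come from~\cite{HGJX}. We test compact sets against decreasing sequences of closed sets as in~\cite{MHJL}. Our last step, Proposition~\ref{scott}, is the concluding argument of~\cite{MHJL} with an iterated supremum in place of a single one; compare also the ``bridge density'' of~\cite{CH}. The use of an iterated limit to restrict compact sets is familiar from the Arens space~\cite{Are}, and a countable well-filtered non-sober dcpo was constructed by Jia~\cite[Example~2.6.1]{Jia}. Our proofs assume only the textbook facts listed in Section~2.

\section{Preliminaries}

We fix notation here and refer to~\cite{GHK,GL} for background.

For a subset $A$ of a poset, $\da A$ and $\ua A$ are the lower and upper sets that it generates, and $\max A$ is its set of maximal elements. Directed sets and filtered families are nonempty. A subset of a dcpo $P$ is \emph{Scott closed} if it is a lower set that contains the suprema of its directed subsets. Topological terms applied to a dcpo refer to the Scott topology unless we say otherwise. By Zorn's lemma, $A=\da\max A$ for every $A\in\Gamma P$.

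A nonempty set is \emph{irreducible} if, whenever two closed sets cover it, one of them does so alone. A $T_0$ space is \emph{sober} if its irreducible closed sets are all closures of points. In a dcpo, the closure of a point $p$ is the principal ideal $\da p$, and the saturated sets are the upper sets. A dcpo is \emph{well-filtered} if a closed set that meets every member of a filtered family of compact saturated sets also meets the intersection of the family.

For a dcpo $P$, let $\hat P$ be the set of its irreducible closed subsets, ordered by inclusion. For $A\in\Gamma P$ put $\Box A=\{B\in\hat P: B\subseteq A\}$. We use the following standard facts~\cite[Sections~8.2 and~8.3]{GL}.
\begin{enumerate}
\item[(S1)] The sets $\Box A$ are the closed sets of a sober topology on $\hat P$, and $A\mapsto\Box A$ is an order isomorphism from $\Gamma P$ onto the lattice of these sets. The resulting space is the \emph{sobrification} of $P$.
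\item[(S2)] The poset $\hat P$ is a dcpo, in which the supremum of a directed family is the closure of its union. Consequently each $\Box A$ is Scott closed, and $p\mapsto\da p$ is a Scott continuous map from $P$ to $\hat P$.
\item[(S3)] Sobriety implies well-filteredness.
\end{enumerate}

\section{Countable well-filtered dcpo's are not $\Gamma$-faithful}

We define $\X$, show that it is a dcpo, and list its irreducible closed sets. We then prove that it is well-filtered and compare $\Gamma\X$ with $\Gamma\hat\X$.

\subsection{The construction of $\X$}

Let $\T$ be the set of finite words over $\N=\{0,1,2,\dots\}$. We write $\varepsilon$ for the empty word, $|s|$ for the length of $s$, and $tn$ for the word $t$ followed by the letter $n$. Every word counts as a prefix of itself. Define a relation $\sqsubseteq$ on $\T$ as follows:
\begin{itemize}
\item $s\sqsubseteq\varepsilon$ for every $s$;
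\item $s\sqsubseteq un$ if and only if $um$ is a prefix of $s$ for some $m\leq n$.
\end{itemize}
Up to reversal of words, this is the tree of~\cite[Section~5]{HGJX}. Below each word $t$ hangs the chain $t0\sqsubseteq t1\sqsubseteq t2\sqsubseteq\cdots$, which we denote by $t\N$. The sets $t\N$ and the singleton $\{\varepsilon\}$ partition $\T$. We call them the \emph{strands} of $\T$.

\begin{lemma}\label{tree}
The relation $\sqsubseteq$ is a partial order with the following properties.
\begin{enumerate}
\item If $s\sqsubseteq t$, then $|s|\geq|t|$, with equality only if $s$ and $t$ lie in the same strand.
\item $tn\sqsubseteq u$ if and only if $t\sqsubseteq u$ or $u=tk$ for some $k\geq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Reflexivity and (1) are immediate. Item (2) holds because a prefix of $tn$ is either a prefix of $t$ or $tn$ itself. Antisymmetry follows from (1), since $tm\sqsubseteq tn$ means $m\leq n$. For transitivity it suffices to consider $s\sqsubseteq un\sqsubseteq vk$. Here $s$ has a prefix $um$ with $m\leq n$, and $un$ has a prefix $vj$ with $j\leq k$. Either $vj$ is a prefix of $u$, and hence of $s$, or $v=u$ and $m\leq n=j\leq k$. In both cases $s\sqsubseteq vk$.
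\end{proof}

\begin{definition}\label{def}
For $y,t\in\T$, write $y\prec t$ if $y\sqsubseteq t$ and $|y|\geq|t|+2$. Let $\X=\T\times\T$, and put $(x,s)\leq(y,t)$ if and only if
\begin{itemize}
\item[(a)] $x=y$ and $s\sqsubseteq t$, or
\item[(b)] $s\sqsubseteq y\prec t$.
\end{itemize}
\end{definition}

Clause (a) makes each \emph{column} $\{x\}\times\T$ a copy of $\T$. To picture clause (b), put
\[
H_y=\T\times\da y \qquad (y\in\T).
\]
Then (b) places the point $(y,t)$ above the whole of $H_y$ as soon as $y\prec t$. In particular, $(tmn,t)$ lies above $H_{tmn}$ for all $t\in\T$ and $m,n\in\N$.

The \emph{depth} of a point $p=(x,s)$ is $|p|=|s|$, and the depth of a word is its length. The \emph{strands} of $\X$ are the sets $\{x\}\times E$, where $E$ is a strand of $\T$. They partition $\X$ into chains.

\begin{proposition}\label{order}
The relation $\leq$ is a partial order on $\X$, and the projection $(x,s)\mapsto s$ is monotone. If $p\leq q$, then $|p|\geq|q|$, with equality only if $p$ and $q$ lie in the same strand.
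\end{proposition}
\begin{proof}
Both clauses imply $s\sqsubseteq t$, and (b) implies $|s|\geq|t|+2$. Together with Lemma~\ref{tree}, this gives every assertion except transitivity. Let $(x,s)\leq(y,t)\leq(z,u)$. If the second inequality holds by (b), then $s\sqsubseteq t\sqsubseteq z\prec u$, and $(x,s)\leq(z,u)$ by (b). Otherwise $y=z$ and $t\sqsubseteq u$. Since $|t|\geq|u|$, the clause that gives $(x,s)\leq(y,t)$ remains true when $t$ is replaced by $u$.
\end{proof}

\subsection{$\X$ is a dcpo}

\begin{proposition}\label{dcpo}
The posets $\T$ and $\X$ are dcpo's. In each of them, every directed set has a cofinal subset contained in one strand. For every infinite $I\subseteq\N$,
\[
\sup_{n\in I}tn=t \qquad\text{and}\qquad \sup_{n\in I}\,(x,tn)=(x,t).
\]
\end{proposition}
\begin{proof}
The first formula follows from Lemma~\ref{tree}(2). In the second, $(x,t)$ is an upper bound by (a). Let $(y,u)$ be any upper bound. Then one of the two clauses gives $(x,tn)\leq(y,u)$ for infinitely many $n$. By the first formula, we obtain $x=y$ and $t\sqsubseteq u$ in case (a), and $t\sqsubseteq y\prec u$ in case (b). Thus $(x,t)\leq(y,u)$.

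Now let $D$ be directed in $\T$ or in $\X$, and choose $p\in D$ of least depth. The set $D\cap\ua p$ is cofinal in $D$, and it lies in the strand of $p$ by Lemma~\ref{tree}(1) or Proposition~\ref{order}. If it is finite, it has a greatest element. If it is infinite, one of the two formulas gives its supremum.
\end{proof}

\subsection{The irreducible closed subsets of $\X$}

The \emph{sections} and the \emph{core} of a set $A\subseteq\X$ are
\[
A_x=\{s\in\T:(x,s)\in A\}\quad(x\in\T), \qquad c(A)=\bigcap_{x\in\T}A_x .
\]
By Proposition~\ref{dcpo}, a lower subset of $\X$ is closed exactly when all its sections are closed in $\T$. In particular, $\T\times F$ is closed for every $F\in\Gamma\T$, and $c(A)$ is closed for every $A\in\Gamma\X$. We also put
\[
\delta(A)=\{y\in\T: \text{there is } t \text{ with } (y,t)\in A \text{ and } y\prec t\}.
\]
Clause (b) shows that
\begin{equation}\label{core}
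\delta(A)\subseteq c(A)\qquad\text{for every lower set } A\subseteq\X.
\end{equation}

Call a subset of $\T$ or of $\X$ \emph{thin} if it contains at most one point of each strand. Since strands are chains, every antichain is thin. The next lemma will serve for both irreducible sets and compact sets.

\begin{lemma}\label{thin}
\
\begin{enumerate}
\item If $S\subseteq\T$ is thin, then $\da S$ is closed in $\T$.
\item If $S\subseteq\X$ is thin and $\delta(S)\subseteq F\in\Gamma\T$, then $\da S\cup(\T\times F)$ is closed in $\X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $tn\in\da S$ for infinitely many $n$. As $S$ contains at most one word of $t\N$, we can choose such an $n$ with $tk\notin S$ for all $k\geq n$. Take $u\in S$ with $tn\sqsubseteq u$. Lemma~\ref{tree}(2) gives $t\sqsubseteq u$, so $t\in\da S$. By Proposition~\ref{dcpo}, $\da S$ is closed.

(2) The set in question is a lower set. A point that lies below a member of $S$ by clause (b) belongs to $\T\times F$. Hence the section of our set at $x$ is $\da(S_x)\cup F$. This is closed by (1), because $S_x$ is thin.
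\end{proof}

\begin{theorem}\label{irr}
We have $\hat\X=\{\da p:p\in\X\}\cup\{H_t:t\in\T\}$. No $H_t$ is a principal ideal, so $\X$ is not sober.
\end{theorem}
\begin{proof}
Each $H_t$ is closed. It is not principal, since all the points $(x,t)$, $x\in\T$, are maximal in it. Suppose that $H_t\subseteq B\cup C$ with $B,C\in\Gamma\X$. For all $m,n\in\N$ the point $(tmn,t)$ lies in $B$ or in $C$, so $tmn\in c(B)\cup c(C)$ by~\eqref{core}. This union is closed in $\T$, and therefore contains $t=\sup_m\sup_n tmn$. Hence $H_t\subseteq B$ or $H_t\subseteq C$, and $H_t$ is irreducible.

Conversely, let $A\in\hat\X$ and $F=c(A)$, so that $\T\times F\subseteq A$.

Case 1: $A=\T\times F$. Choose $t\in\max F$ and put $G=\da(\max F\setminus\{t\})$. Then $G$ is closed by Lemma~\ref{thin}(1), and $A=H_t\cup(\T\times G)$. Since $t\notin G$, irreducibility gives $A=H_t$.

Case 2: $A\neq\T\times F$. As $A=\da\max A$, some $p\in\max A$ lies outside the lower set $\T\times F$. The set $S=\max A\setminus\{p\}$ is thin, and $\delta(S)\subseteq\delta(A)\subseteq F$ by~\eqref{core}. So $B=\da S\cup(\T\times F)$ is closed by Lemma~\ref{thin}(2). Since $A=\da p\cup B$ and $p\notin B$, irreducibility gives $A=\da p$.
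\end{proof}

\subsection{$\X$ is well-filtered}

We need to control only the deepest points of a compact set.

\begin{lemma}\label{compact}
Let $K$ be a nonempty compact subset of $\X$. Then the depths of the points of $K$ have a maximum $d(K)$, and the points of $K$ of depth $d(K)$ lie in finitely many strands.
\end{lemma}
\begin{proof}
By compactness, if closed sets $C_0\supseteq C_1\supseteq\cdots$ all meet $K$, then their intersection meets $K$. We apply this twice.

Suppose that $K$ contains points $(x_n,s_n)$, $n\in\N$, with $|s_0|<|s_1|<\cdots$. The words $s_n$ form a thin set, so the sets $C_k=\T\times\da\{s_n:n\geq k\}$ are closed by Lemma~\ref{thin}(1). They decrease and meet $K$. But all points of $C_k$ have depth at least $k$, so their intersection is empty. This contradiction shows that $d=d(K)$ exists.

Suppose next that $K$ contains points $p_n=(y_n,t_n)$, $n\in\N$, of depth $d$ in pairwise different strands. After passing to a subsequence, we may assume that the words $y_n$ lie either in pairwise different strands of $\T$ or all in one strand. Put $Y=\delta(\{p_n:n\in\N\})$. It consists of some of the $y_n$, and its members have length at least $d+2$. If $Y$ is thin, let $F=\da Y$. Otherwise $Y\subseteq u\N$ for a word $u$ with $|u|\geq d+1$, and we let $F=\da u$. In both cases $F$ is closed, contains $Y$, and consists of words of length greater than $d$. In particular, $\T\times F$ is disjoint from $K$.

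By Lemma~\ref{thin}(2), the sets
\[
C_k=\da\{p_n:n\geq k\}\cup(\T\times F)
\]
are closed. They decrease and meet $K$, so some $p\in K$ belongs to all of them. As $p\notin\T\times F$, we have $p\leq p_n$ for infinitely many $n$. Since $|p|\leq d$, Proposition~\ref{order} puts all these $p_n$ in the strand of $p$, a contradiction.
\end{proof}

\begin{theorem}\label{wf}
The dcpo $\X$ is well-filtered.
\end{theorem}
\begin{proof}
Let $\mathcal K$ be a filtered family of compact saturated sets, and let $A$ be a closed set meeting all of them. For $K\in\mathcal K$, the set $K\cap A$ is nonempty and compact. Choose $K_0\in\mathcal K$ for which $d=d(K_0\cap A)$ is least. By Lemma~\ref{compact}, finitely many strands $E_1,\dots,E_r$ contain all points of $K_0\cap A$ of depth $d$.

One of the sets $E_j\cap A$ meets every member of $\mathcal K$. Otherwise, since $\mathcal K$ is filtered, some $K\in\mathcal K$ with $K\subseteq K_0$ would miss all of them, and then $d(K\cap A)<d$. For such a $j$, the set $E_j\cap A$ is a nonempty chain. Its supremum lies in $A$, because $A$ is closed, and in every member of $\mathcal K$, because these are upper sets. Thus $A$ meets $\bigcap\mathcal K$.
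\end{proof}

\begin{remark}
The number $2$ in Definition~\ref{def} cannot be replaced by $1$. With that change we would still obtain a dcpo satisfying~\eqref{core}, but $n\prec\varepsilon$ would hold for every one-letter word $n$. A closed set containing infinitely many of the maximal points $(n,\varepsilon)$ would then have $\varepsilon$ in its core, and so be the whole space. The sets $\{(n,\varepsilon):n\geq k\}$ would therefore form a decreasing sequence of nonempty compact saturated sets with empty intersection.
\end{remark}

\subsection{The failure of $\Gamma$-faithfulness in $\mathbf{WF}$}

It remains to see that the sobrification of $\X$ carries the Scott topology.

\begin{proposition}\label{scott}
The Scott closed subsets of $\hat\X$ are exactly the sets $\Box A$ with $A\in\Gamma\X$.
\end{proposition}
\begin{proof}
Each $\Box A$ is Scott closed by (S2). Conversely, let $\mathcal A\in\Gamma\hat\X$. By (S2) again, $A=\{p\in\X:\da p\in\mathcal A\}$ is closed. Since $\mathcal A$ is a lower set, $\mathcal A\subseteq\Box A$. The principal ideals in $\Box A$ belong to $\mathcal A$ by definition. By Theorem~\ref{irr}, we are left to show that $H_t\subseteq A$ implies $H_t\in\mathcal A$.

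Assume $H_t\subseteq A$. For all $m,n\in\N$ we have $(tmn,t)\in A$, and so
\[
H_{tmn}\subseteq\da(tmn,t)\in\mathcal A .
\]
Hence $H_{tmn}\in\mathcal A$. By Proposition~\ref{dcpo} and (S2), for every word $u$ the chain $(H_{un})_{n\in\N}$ has supremum $H_u$ in $\hat\X$. Applying this twice, we obtain $H_{tm}\in\mathcal A$ for all $m$, and then $H_t\in\mathcal A$.
\end{proof}

\begin{theorem}\label{main}
The dcpo's $\X$ and $\hat\X$ are countable and well-filtered, and $\Gamma\X\cong\Gamma\hat\X$. They are not isomorphic, since $\hat\X$ is sober and $\X$ is not. Hence neither $\mathbf{WF}$ nor its full subcategory of countable dcpo's is $\Gamma$-faithful.
\end{theorem}
\begin{proof}
By Proposition~\ref{scott} and (S1), $\hat\X$ is sober in its Scott topology and $\Gamma\X\cong\Gamma\hat\X$. By (S3), $\hat\X$ is well-filtered. The dcpo $\X$ is well-filtered by Theorem~\ref{wf} and not sober by Theorem~\ref{irr}. Finally, $\X=\T\times\T$ is countable, and so is $\hat\X$ by Theorem~\ref{irr}.
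\end{proof}

Following~\cite{HGJX}, a dcpo $P$ is \emph{dominated} if for every $A\in\hat P$ the family $\nabla A=\{B\in\hat P: B\subseteq\da a\text{ for some }a\in A\}$ is Scott closed in $\hat P$. In~\cite{MHJL} it is deduced that well-filteredness does not imply this property. For our example the failure can be seen directly.

\begin{corollary}
The countable well-filtered dcpo $\X$ is not dominated.
\end{corollary}
\begin{proof}
The set $\X=H_\varepsilon$ belongs to $\hat\X$. Fix a one-letter word $m$. For every $n$ we have $H_{mn}\subseteq\da(mn,\varepsilon)$, so $H_{mn}\in\nabla\X$. The supremum of this chain is $H_m$. If $H_m\subseteq\da(y,t)$, then for $x\neq y$ the inequality $(x,m)\leq(y,t)$ holds by clause (b), which forces $1\geq|t|+2$. Hence $H_m\notin\nabla\X$.
\end{proof}

\end{document}
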